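# Recognising geometrically incompressible one-sided surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is given that decides whether a closed one-sided surface in a compact orientable 3-manifold is geometrically compressible. As a consequence, the geometrically incompressible one-sided Heegaard splittings of given genus in a hyperbolic or non-Haken manifold can be listed up to isotopy, without repetition. The argument bounds the complexity of an isotopy that exposes a compressing disc.

## 1 Introduction

Haken [9] showed how to decide whether a two-sided surface in a 3-manifold is compressible, and much of algorithmic 3-manifold topology rests on this test. For a one-sided surface $K$, it decides only whether $K$ is $\pi_1$-injective. The loop theorem fails here, because a disc in the exterior of $K$ may have a boundary that crosses itself on $K$. The difficulty is greatest for Rubinstein's one-sided Heegaard splittings [20]. Their exteriors are handlebodies, yet the splitting surface often has no compressing disc.

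Bartolini and Rubinstein [2] drew attention to geometric compressibility as the property on which the study of these splittings depends, and proved that in $\mathbb{RP}^3$ it implies stabilisation. Geometrically incompressible one-sided surfaces have been described in special families, including lens spaces [20], Seifert fibred spaces [8, 19], punctured torus bundles [18] and fillings of the figure eight knot [1]. General algorithms have treated orientable or $\pi_1$-injective surfaces; see [7, 14]. No test for geometric compressibility appears to be known, even in hyperbolic manifolds.

Here, such a test is given for every compact orientable 3-manifold (Theorem 3.1). The proof also shows that a closed irreducible manifold has, up to homeomorphism, a finite and constructible set of geometrically incompressible one-sided surfaces of each genus at least three. In hyperbolic and non-Haken manifolds it classifies them up to isotopy (Theorem 4.1).

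The closest earlier work is the classification of two-sided splittings of non-Haken hyperbolic manifolds by Colding, Gabai and Ketover [4], which followed work of Johnson [11]. The plan of bounding an isotopy by min-max theory and then searching a finite graph comes from [4]. Essential tori destroy the area bound on which that plan depends, and most of this paper is concerned with them. Differentiating the width along a family of metrics is an idea from Colding and Minicozzi [5] and Marques, Neves and Song [16]. Cutting Seifert pieces along vertical annuli is the method of Frohman [8] and Rannard [19], applied here to isotopies rather than single surfaces.

## 2 One-sided surfaces

All 3-manifolds are compact and orientable. The genus of a one-sided surface is its number of crosscaps.

**Definition 2.1.** A closed surface $K\subset M$ is *geometrically compressible* if there is an embedded disc $D$ with $D\cap K=\partial D$ essential in $K$. Otherwise it is *geometrically incompressible*. A closed one-sided surface in a closed manifold is a *one-sided Heegaard splitting* if its complement is an open handlebody.

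The word "geometrically" is usually omitted below.

### 2.1 Solid tori and lens spaces

**Theorem 2.2** (Rubinstein [20]; see also [8] and [6, §3.2]).

(a) *A connected incompressible surface with boundary in a solid torus is a disc, a boundary-parallel annulus, or a one-sided surface with one boundary curve. In the last case, that curve winds a nonzero even number of times around the solid torus.*

(b) *The lens space $L(2p,q)$ contains exactly one incompressible one-sided surface up to isotopy. Its genus is the minimal genus, computed by Bredon and Wood* [3].

### 2.2 Minimal surfaces

For a connected surface $S$, write $\chi_-(S)=\max\{0,-\chi(S)\}$.

**Theorem 2.3.** *Let $M$ be closed and Riemannian, and let $W$ be either*

(i) *the infimum of area in the isotopy class of a closed surface of total genus at most $k$; or*

(ii) *the infimum of the maximal area over all isotopies homotopic, relative to their ends, to a given isotopy of a one-sided surface of genus $k$, provided this infimum exceeds the areas of both ends.*

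*Then there are closed, connected, embedded minimal surfaces $S_i$ and positive integers $m_i$ with*
$$W=\sum m_i\operatorname{area}(S_i),\qquad \sum m_i\chi_-(S_i)\le 2k.$$

Case (i) follows from Meeks, Simon and Yau [17, Theorem 1]. Case (ii) is Simon–Smith min-max theory with the weighted genus bound of Ketover [12], in the equivariant form of Li, Wang and Yao [15, §5.1]. Their theorem is applied in the double cover dual to the surface, where the preimage is orientable of genus $k-1$ and the covering translation exchanges its sides.

**Theorem 2.4** (White [21]; see the proof of [16, Lemma 2]). *A smooth compact path of metrics $g_t$ on a closed 3-manifold has an arbitrarily small perturbation with the following property. For almost every $t$, each closed embedded $g_t$-minimal surface belongs to one of a fixed countable collection of $C^1$ families $S(t)$ of minimal surfaces.*

### 2.3 Paths and patterns

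Let $M$ be closed and irreducible, let $K\subset M$ be connected and one-sided, and let $\Gamma\subset M$ be a graph.

**Definition 2.5.** A *state* is a closed embedded surface with one *main* component homeomorphic to $K$ and all other components spheres. A *path* is a finite sequence of states, related by the following moves and their inverses:

- a generic isotopy;
- surgery along a disc disjoint from $\Gamma$;
- deletion of a sphere.

A path *ends at $*$* if it finishes with a surgery along an essential curve. Its *weight* is the largest number of points of $\Gamma$ on any surface that occurs, including during the isotopies.

Given a list $\mathcal L$ of pairs of states $(F,F')$ with $(M,F)\cong(M,F')$, a path *with jumps in $\mathcal L$* may also pass between the members of a pair.

A one-sided surface does not lie in a ball, so inessential surgery preserves the isotopy class of the main component. Thus there is a path from $K$ to $*$, with or without jumps, exactly when $K$ is compressible. Any surgery disc can be shrunk and moved to any convenient place by an ambient isotopy fixing $\Gamma$.

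**Lemma 2.6.** *Let $\Gamma$ be the 1-skeleton of a cell structure on $M$. Given a number $N$ and a finite list $\mathcal L$, there is a finite procedure with the following properties. If it reports compressibility, then $K$ is compressible. It does report compressibility if there is a path from $K$ to $*$ of weight at most $N$ with jumps in $\mathcal L$.*

*Proof.* The *pattern* of a transverse surface $F$ is its intersection with the 2-skeleton, omitting circles that miss $\Gamma$. There are finitely many patterns of weight at most $N$, up to isotopy preserving the cells. Capping the pattern with discs in the 3-cells gives its *model* $\widehat F$. This is obtained from $F$ by surgeries and by discarding components that lie in balls. So if $F$ is a state, then either $\widehat F$ is a state with isotopic main component, or the main component of $F$ is compressible.

During a generic isotopy, the pattern changes only at a saddle between two arcs in a face, a tangency with an edge, or a passage through a vertex. At such a moment, retain a neighbourhood in the surface of the singular pattern and cap it off. This gives a surface $\Sigma$, obtained from the original by surgery and discarding. The models before and after are obtained in the same way from $\Sigma$. For weight at most $N$, the possible $\Sigma$ form a finite list.

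Join two patterns if

- they arise from one such $\Sigma$ and $\Sigma$ is a state;
- their models differ by deleting spheres; or
- they are the patterns of a pair in $\mathcal L$.

Starting from the pattern of $K$, explore this finite graph. Report compressibility on reaching a pattern whose model is not a state.

Until then, every main component encountered is the image of $K$ under a homeomorphism of $M$, so the report is correct. Conversely, follow a path from $K$ to $*$, with its surgery discs moved into 3-cells. While the model is a state, so is the next surface $\Sigma$, since it lies between two states in a sequence of surgeries. Hence the search follows the patterns of the path. By the final surgery at the latest, the model is not a state. ∎

## 3 Deciding geometric compressibility

Throughout, *bounded* means bounded by a number computable from the input.

The proof starts with an arbitrary path from $K$ to $*$ and improves it until Lemma 2.6 applies. Its weight is bounded first in the hyperbolic pieces of $M$, and then near the remaining tori and the exceptional fibres. What is left of $M$ is a union of circle bundles, where the weight is reduced by homeomorphisms.

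**Theorem 3.1.** *There is an algorithm which, given a triangulated compact orientable 3-manifold $M$ and a closed connected surface $K$ forming a subcomplex of its interior, decides whether $K$ is geometrically compressible.*

*Proof.* By [9], assume that $K$ is one-sided, of genus $k$. A projective plane is incompressible. A Klein bottle has only two isotopy classes of essential two-sided curves, whose lifts can be tested in the exterior of $K$. So let $k\ge3$.

Using [10], cut along essential spheres and compressing discs for $\partial M$ in $M\setminus K$, capping spheres and keeping the component containing $K$. Then attach a twisted $I$-bundle to each remaining boundary component. By innermost circle arguments, none of this affects the compressibility of $K$. Now $M$ is closed and $M\setminus K$ is irreducible. If $K$ is incompressible, any essential sphere can be surgered off it. So if $M$ is reducible, then $K$ is compressible. Assume therefore that $M$ is irreducible and, by Theorem 2.2(b), not a lens space.

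**The decomposition.** By geometrisation, $M$ splits along tori into hyperbolic and Seifert pieces, and these structures can be computed [10, 13]. A closed hyperbolic or Seifert manifold is a single piece, and a Sol manifold is cut along one torus. Between adjacent hyperbolic pieces insert $T^2\times I$, regarded as a Seifert piece.

If $M$ is spherical, use a fibration over $S^2(p,q,r)$. If $M$ is flat and not $T^3$, use a fibration over an orbifold whose underlying surface is $S^2$ or $\mathbb{RP}^2$. Every base orbifold then has Euler characteristic at most $1/2$, and every regular fibre is nontrivial in $\pi_1(M)$.

Fix the following notation.

- $Y$ is the union of the hyperbolic pieces, realised as compact geodesic polyhedra.
- $\mathcal T$ is the union of the tori with Seifert pieces on both sides. No choice of fibrations of the pieces agrees across one of these tori.
- $L$ is the union of the exceptional fibres. If $M$ is a closed circle bundle, $L$ is one regular fibre.
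- $Q=Y\cup N(\mathcal T)\cup N(L)$, and $E$ is the closure of $M\setminus Q$. This is a circle bundle $\pi\colon E\to B$, with a section $\sigma$.
- $\alpha=\bigcup\alpha_j$ is a system of arcs cutting each component of $B$ into one disc. The annuli $A_j=\pi^{-1}(\alpha_j)$, with union $A$, cut each component of $E$ into one solid torus $V$.

Triangulate $Q$, geodesically on $Y$, so that its 1-skeleton $\Gamma_Q$ contains $\partial A$ and $\sigma(\partial B)$. Put $\Gamma_Y=\Gamma_Q\cap Y$.

If $M=T^3$, then $K$ is compressible. Otherwise, minimise first $|K\cap L|$ and then the number of circles in $K\cap A$. Then $K\cap V$ is incompressible and every arc of $K\cap A$ spans its annulus. The curves on $\partial V$ are longitudes if $K$ misses $L$, and are otherwise meridians, since the Euler number is zero. In both cases Theorem 2.2(a) gives $\chi(K)=0$, a contradiction. So exclude $T^3$.

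From now on, suppose that $K$ is compressible. The bounds obtained will not depend on a choice of compressing disc.

### Step 1. Bound the weight in the hyperbolic pieces

Assume $Y\neq\emptyset$. Enlarge $Y$ by a collar to a hyperbolic manifold $Y^+$ with horospherical boundary, whose flat boundary metric is $h$. Choose a smooth nondecreasing function $\beta\colon[0,2]\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ near $2$. For $t\ge4$, extend the metric on $Y^+$ to a metric $g_t$ on $M$ as follows.

1. On a further collar $\partial Y^+\times[0,2]$, with coordinate $u$, use the cusp metric $dr^2+e^{-2r}h$, where $r=u+t\beta(u)$.
2. Give each Seifert piece a nonpositively curved metric with flat product collar. Multiply it by $e^{-2t}$, except that the scaling of the collar coordinate tapers to $1$ at the boundary.
3. Join these parts by necks $T^2\times I$ with metrics $du^2+e^{-2t}h_u$, where the $h_u$ are translation invariant. Their curvature is independent of $t$. Flattening the cusps convexly and then varying $h_u$ slowly makes it at most $1$.

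For a tangent plane $P$, let $\rho(P)=\frac12\operatorname{tr}_P\partial_tg_t$ be the rate of change of area. On $Y^+$ and the cusp collars, $\sec=-1$ and $\rho\le1/t$. Elsewhere, $\sec\le1$ and $\rho\le-1$. So everywhere
$$\rho+\tfrac12\sec\le-\tfrac14. \tag{1}$$

**Claim 1.** *Let $W(t)$ be either infimum in Theorem 2.3, taken in $g_t$. In case (ii), suppose that both ends have area at most $a$ for all large $t$; in case (i), put $a=0$. Then $W(t)\le\max\{a,10\pi k\}+2$ for some $t$.*

Suppose not. Perturb the metrics over a long interval, using Theorem 2.4, so that (1) holds with $-1/5$ on the right. Keep $W$ greater than $10\pi k+1$ and, in case (ii), greater than the areas of the ends.

A minimal surface $S$ satisfies $\int_S\sec\ge2\pi\chi(S)$, by the Gauss equation. Along a family of minimal surfaces, therefore,
$$\frac{d}{dt}\operatorname{area}S(t)=\int_{S(t)}\rho\le-\tfrac15\operatorname{area}S(t)+\pi\chi_-(S).$$
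By Theorems 2.3 and 2.4, the Lipschitz function $W$ agrees almost everywhere with one of countably many functions $\sum m_i\operatorname{area}S_i(t)$, where $\sum m_i\chi_-(S_i)\le2k$. Two Lipschitz functions have equal derivatives at almost every point where they agree. Hence
$$W'\le-W/5+2\pi k\le-1/5$$
almost everywhere. This is impossible on a sufficiently long interval, which proves the claim.

Compress $K$ once and apply case (i) of Claim 1 to the result. Restoring a very thin tube gives a surface $K_1$ isotopic to $K$, of bounded $g_t$-area for some $t$, with a compressing disc $D$ of arbitrarily small area. By the coarea formula, $K_1$ meets some level $u=u_0\in[0,1]$ in bounded length. Isotope it beyond that level to be a product in the rest of the cusp collars.

In those collars its area is now at most that length, for every $t$. Its area in the necks and Seifert pieces tends to zero. So $K_1$ has bounded area for all large $t$. The same holds for $K$, made a product in the collars. Case (ii) of Claim 1 now gives an isotopy from $K$ to $K_1$ whose surfaces all have bounded area in $Y^+$.

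It remains to convert area to weight. It is convenient to move $\Gamma_Y$, which is equivalent to moving the surface by the inverse ambient isotopy. Choose small balls about its vertices so that any choice $x=(x_v)$ of points in these balls defines a geodesic triangulation inside $Y^+$. Let $w_F(x,y)$ count the intersections of $F$ with all segments joining two of $x_v,y_v,x_{v'},y_{v'}$, for adjacent vertices $v,v'$. By the Crofton inequality, its mean over $(x,y)$ is at most a computable multiple of $\operatorname{area}(F\cap Y^+)$.

Call $x$ *good* for $F$ if its graph is transverse to $F$ and the mean of $w_F(x,\cdot)$ is less than a constant $C$. For a suitable computable $C$, the original position is good for $K$, and more than half of all positions are good for each surface of the isotopy. As $D$ is small, some position good for $K_1$ misses $D$. Goodness persists under small changes of $F$. By compactness, it therefore suffices to pass between two positions $x,x'$ that are good for the same $F$.

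Choose a generic $y$ with $w_F(x,y)+w_F(x',y)<2C$. Move from $x$ to $y$ and then to $x'$, one vertex at a time. The edges at a moving vertex sweep out geodesic triangles, which meet one another only along their common side and whose interiors miss the graph. Surger along all circles of $F$ in these triangles. Boundedly many arcs remain, so the vertex and its edges can be slid across with bounded weight. Then undo the surgeries. If one of them is essential, the path simply ends there.

Thus there is a path from $K$ to $*$ whose weight on $\Gamma_Y$ is at most a computable number $N_0$.

### Step 2. Bound the intersections with $\mathcal T$ and $L$

All paths in this step have weight at most $N_0$ on $\Gamma_Y$. Regard $N(\mathcal T)$ as having zero thickness.

Give each torus of $\mathcal T$ a flat metric in which distinct slopes have distinct lengths, such as $dx^2+\sqrt2\,dx\,dy+\sqrt3\,dy^2$. Define
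$$c(F)=|F\cap L|+\sum\|s\|,$$
where the sum is over the essential curves $s$ of $F\cap\mathcal T$, and $\|s\|$ is geodesic length. This takes finitely many values below any bound. The aim is to bound $c$ along the path.

To *reduce* a state, surger along its trivial circles on $\mathcal T$ and delete all spheres. A *swap* is a surgery disjoint from $\mathcal T\cup L\cup\Gamma_Y$, followed by deletion of spheres. Neither operation increases $c$.

A *descent* for a reduced state $F$ is a disc $\delta$ with boundary $a\cup b$ such that

- $\delta\cap(\mathcal T\cup L\cup\Gamma_Y)$ is the arc $a\subset\mathcal T\cup L$;
- $\delta\cap F$ consists of the arc $b$ and some circles; and
- surgering along these circles and pushing $b$ across $\delta$ lowers $c$.

Write $F^\delta$ for the reduction of the result, with $F^\delta=*$ if any of the surgeries is essential.

Any path can be replaced, without raising the maximum of $c$, by a *reduced path*. This consists of reduced states related by isotopies transverse to $\mathcal T\cup L$, swaps, descents and their inverses. To see this, reduce each state, stopping if $*$ is reached. Only a tangency with a torus $T\subset\mathcal T$ needs comment. Hold the surface still and move $T$ to a nearby parallel torus $T'$. Reducing along both tori gives a surface obtained from each separate reduction by swaps. Between $T$ and $T'$, this surface is a product, except possibly for one boundary-parallel annulus or punctured Möbius band. In the exceptional case, one direction of passage is a descent.

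Suppose a reduced state $F$ meets $T\subset\mathcal T$ in $m$ curves of slope $s$. Let $f$ be the fibre on one side, and $q$ its geometric intersection number with $F\cap T$. A curve isotopic to $f$ is a *taut fibre* if it meets $F$ in $q$ points; the same term is used on $\partial N(L)$. A *segment* is a subarc of a taut fibre between consecutive points of $F$. Choose $d_0$ so that $m=1$ and $q>d_0$ imply $\|s\|>4\|f\|$.

**Claim 2.**

(a) *If $q>d_0$, band surgery on $F\cap T$ along a segment lowers $c$. So does band surgery along two disjoint segments of equal or disjoint taut fibres, unless $m=2$ and they lie in different annuli of $T\setminus F$.*

(b) *If $q>d_0$, the arc of any descent at $T$ can be moved to a segment by an isotopy of $T$ preserving $F\cap T$.*

(c) *If $q\le d_0$, such an isotopy makes the arc cross given parallel taut fibres boundedly many times.*

For $m\ge2$, the descending arcs are exactly the spanning arcs of the annuli of $T\setminus F$, and each makes two curves into a trivial one. If some annulus is untouched, no new slope can appear. All three statements follow.

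Let $m=1$, and take all curves and arcs straight. After one or two band surgeries along segments there is exactly one essential curve. It runs along each subarc of $s$ at most once, reversing direction whenever it follows a segment. Its class is therefore $\mu s+\nu f$, with $|\mu|<1$ and $|\nu|\le4/q$. Since $\mu q$ is an intersection number, its length is at most
$$(1-1/q)\|s\|+4\|f\|/q<\|s\|.$$
This proves (a).

Band surgery along any spanning arc with displacement vector $v$ gives a class $\mu s+2v$ with $|\mu|<1$. Different isotopy classes of arcs give classes differing by nonzero multiples of $2s$, so at most one is shorter than $s$. With (a), this proves (b). For a descending arc, the component of $v$ along $s$ has length less than $\|s\|$, while its normal component is the width of $T\setminus s$. This proves (c).

Choose $d_1$ greater than $N_0$, $d_0$ and twice the order of each fibre in $L$. By (c), it can also be chosen so that, when $q\le d_0$, taut fibres can be slid off the arc of a descent while meeting $F$ in at most $d_1$ points each.

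Allow $A$ to move by isotopies of $E$ fixed on $\partial Y$. A position is *admissible* if each circle of $\partial A$ either meets $F$ in at most $d_1$ points or is a taut fibre. A circle is *large* if it has more than $d_1$ points. A *large bigon* is a disc cut from $A$ by an outermost arc of $F\cap A$ with both ends on a large circle. By Claim 2(a), a large bigon at $\mathcal T$ is a descent. A large bigon at $\partial N(L)$ extends radially to a descent at $L$.

**Claim 3.** *There is a computable $N_1$ such that, if $F$ is reduced and $c(F)>N_1$, every admissible position of $A$ contains a large bigon.*

Suppose there is no large bigon. Let $d$ be the greatest number of points of $F$ on a circle of $\partial A$. Since the two fibre slopes on each torus of $\mathcal T$ differ, it suffices to bound $d$.

Assume $d>d_1$, attained in a piece $S$. Every arc leaving a circle with $d$ points spans its annulus, so the opposite circle also has $d$ points. By connectedness, all circles of $\partial A$ in $S$ have $d$ points and all arcs span.

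Surger along the trivial circles in $A$ and the circles in $\partial Y$ that miss $\Gamma_Y$, and discard spheres inside $V$. Only an Euler characteristic estimate is needed, so these surgeries may be essential. Each disc of $F\setminus S$ now has boundary meeting $\Gamma_Y$. Suppose $S$ contains $r$ annuli and components of $L$ of orders $p_i$. Its base has Euler characteristic $\chi_S=1-r+\sum1/p_i$, and
$$-k-N_0\le\chi(F\cap S)=d\chi_S-\bigl(d-\chi(F\cap V)\bigr). \tag{2}$$

The curves of $F\cap\partial V$ cross the fibres coherently, $d$ times in total. If they are meridians, then $\chi(F\cap V)\le d$; otherwise $\chi(F\cap V)\le0$. As $\chi_S\le1/2$, inequality (2) bounds $d$ unless $\chi_S\ge0$ and the curves are meridians. In that case, capping them with meridian discs gives a horizontal surface $H\subset S$.

If $S$ is closed, it is then flat. Its base is $S^2(2,2,2,2)$, $S^2(3,3,3)$, $S^2(2,4,4)$, $S^2(2,3,6)$ or $\mathbb{RP}^2(2,2)$. In the first four cases, a connected horizontal surface is the fibre of the unique fibration over the circle, and the fifth case is double covered by the first. So each component of $H$ has degree at most $6$ over the base. By (2), all but boundedly many of the meridians bound discs of $F\cap V$. A component of $H$ containing none of the exceptions is a torus or Klein bottle component of the surgered surface, and there are at most $k/2$ of these. Hence $d$ is bounded.

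If $S$ has boundary, then $\partial S\subset\mathcal T$, and $S$ is $T^2\times I$ or the twisted $I$-bundle over the Klein bottle. The curves $\partial H$ are fibres of a second fibration of $S$. In the first case, $M$ is a torus bundle and this fibration agrees across $\mathcal T$, which is impossible. In the second, $\partial H$ has $d$ components, and they are not fibres in any fibration of the neighbouring piece. So that piece also attains the maximum $d$. The same argument applied there either bounds $d$ or gives a matching fibration. This proves the claim.

Enlarge $N_1$ so that $c(K)\le N_1$. Suppose that a reduced path has maximum $c_0>N_1$. Among $*$ and the states with $c<c_0$, let $\approx$ be the equivalence relation generated by paths on which $c<c_0$.

**Claim 4.** *Let $F$ be reduced with $c(F)=c_0$. Let $\delta$ be a large bigon and $\delta'$ a descent disjoint from it in $E$. If their arcs lie on the same boundary torus of $E$, suppose that they are segments of equal or disjoint taut fibres. Then $F^\delta\approx F^{\delta'}$.*

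If the arcs are on opposite sides of one torus of $\mathcal T$, use Claim 2(b) in a thin collar on the side of $\delta'$ to make them disjoint parallel segments. Surgeries along the circles in either disc can be performed after pushing across the other. If any is essential, both results are equivalent to $*$. So assume there are no circles.

If the discs are disjoint in $M$, push across both. Apart from the exception in Claim 2(a), this joins $F^\delta$ to $F^{\delta'}$ below $c_0$. Two cases remain.

*The arcs meet on a component of $L$.* This component has at least three points of $F$, so the arcs either share one endpoint or coincide. Work in a ball neighbourhood of $\delta\cup\delta'$. In the first case, either push leaves an unknotted arc of $L$ crossing a disc once, and the results are isotopic transversely to $L$. In the second, $\delta\cup\delta'$ is the cross-section of a tube pierced twice by $L$. The two pushes move the tube to opposite sides of $L$, and surgery on the tube makes the results the same.

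*The surface meets $T$ in two curves, and the arcs lie in different annuli.* Cut the annulus containing the arc $a$ of $\delta$ along $a$, push it to the side of $\delta$, and attach two parallel copies of $\delta$. This gives a surgery disc $R$ disjoint from $\delta$. If $\partial R$ is inessential, the component $U$ of $F$ cut along $\mathcal T$ that contains $b$ is an annulus joining the two curves. Define $a',b',R',U'$ similarly from $\delta'$.

Suppose the descents are on the same side of $T$. If $\partial R$ were inessential, $U$ would contain both $b$ and $b'$. The loop in $T$ formed from $a$, $a'$ and arcs of the two curves would then be homotopic into $U$. This loop has intersection number one with $s$, contradicting the incompressibility of $T$. So $R$, and likewise $R'$, is a compressing disc.

Suppose they are on opposite sides. Then $R$ and $R'$ each miss both descents. At least one is a compressing disc, since otherwise the main component is $U\cup U'$ and has Euler characteristic zero.

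Either way, $F^\delta\approx*\approx F^{\delta'}$. This proves the claim.

Now take a maximal interval of the path on which $c=c_0$. Choose $A$ with taut boundary on $\mathcal T\cup\partial N(L)$, and carry it along with the curves there. By Claim 3, there is always a large bigon $\delta$. By Claim 4, the class of $F^\delta$ is independent of the choice of $\delta$ in $A$. This class is unchanged by each possible event in a generic family of states and admissible positions:

- At an interior tangency with $A$, the intersections before and after are seen on two disjoint parallel copies of $A$. Apply Claim 4 to one bigon in each.
- At a tangency with a circle of $\partial A$, that circle is not large. If the opposite circle is large, it has more points, so some large bigon is undisturbed. Otherwise no large bigon is affected.
- At a swap, shrink the surgery disc off $A$. The deleted sphere misses $\mathcal T\cup L$, so the bigon persists and the swap commutes with the push.

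At each end of the interval there is a descent, a swap lowering $c$, or the final surgery. In the first case, Claim 2 and the choice of $d_1$ allow $\partial A$ to be moved off the arc of the descent through admissible positions. Shrinking the descent towards its arc then moves it off all of $A$, and Claim 4 applies. In the other cases, shrink the surgery disc off $A$. The surgery commutes with the push, and if the bigon ends on the deleted sphere, the push can simply be omitted.

So the two neighbours of the interval are both equivalent to $F^\delta$, and the interval can be replaced by a path below $c_0$. Do this for every such interval, reduce, and repeat. Eventually $c\le N_1$ throughout.

### Step 3. Bound the weight in $Q$

Take a reduced path with $c\le N_1$. There are finitely many possibilities, up to isotopy, for its curves on $\mathcal T$ and its points on $L$. There are also finitely many possibilities for the arc of a descent, by the proof of Claim 2.

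Fix a product surface in $N(\mathcal T)$, and meridian discs in $N(L)$, for each configuration. Fix also a movie in these neighbourhoods for each descent and each deletion of meridian discs. Compose the path with ambient isotopies supported near $\mathcal T\cup L$, so that inside the neighbourhoods it is stationary or follows one of these movies.

The result is a path from $K$ to $*$ whose weight on $\Gamma_Q$ is at most a computable number $N_2$. Move all its surgery discs into the interior of $Q$, and return $A$ to its original position.

### Step 4. Bound the number of essential circles in $A$

Call an essential circle of $F\cap A$ a *ring*, and call a component of $E$ *marked* if it contains one. In each marked component, surger inside $V$ until $F\cap V$ is incompressible, and delete spheres in the interior of that component. Call the result the *standard form* $F^\circ$, with $F^\circ=*$ if a surgery is essential in $F$.

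The essential curves on $\partial V$ are parallel to a ring, so they are longitudes. By Theorem 2.2(a), $F^\circ\cap V$ consists of discs capping the trivial curves and annuli pairing the essential ones. The curves and their pairing determine it up to isotopy relative to $\partial V$.

**Claim 5.** *The standard form is independent of the choice of surgeries.*

Suppose that in one sequence all surgery curves are inessential in $F$. A disc in $F$ contains no curve homotopic to a fibre. So each component of $F\cap V$ either lies in a disc or sphere of $F$, or has exactly two essential boundary curves and lies in an annulus of $F$ between them. A simple curve in such a component that is null-homotopic in $M$ is inessential in $F$. Hence every sequence avoids $*$, and the pairing is given by the components of $F\cap V$. This proves the claim.

Let $J\subset B$ be a regular neighbourhood of the union of $\partial B$, the arcs $\alpha_j$ carrying no ring, and the unmarked components. Let $B'$ be the closure of $B\setminus J$. Isotope the rings to fibres. Cap the trivial curves and straighten the essential curves over $J$. The annuli can then be made vertical over chords, so that
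$$F^\circ\cap\pi^{-1}(B')=\pi^{-1}(\lambda)$$
for a system of arcs $\lambda\subset B'$. It has no closed components, since $k\ge3$. It has at most $2N_2$ endpoints, since each essential curve on $\partial V$ other than a ring meets $\Gamma_Q$. The rings correspond to the points of $\lambda\cap\alpha$.

A homeomorphism $h$ of $B'$ fixing its boundary lifts to a homeomorphism of $M$, also called $h$, supported over $B'$. Cut along the arcs and apply the classification of surfaces. This shows that arc systems with given endpoints fall into finitely many orbits, that representatives can be found, and that equality of orbits is decidable. So there is a computable $C$ such that $|h\lambda\cap\alpha|\le C$ for some $h$. Choose $C$ to work also when a disc is removed from $B'$ and boundedly many more endpoints are allowed, and to exceed the number of rings of $K$.

Call any $hF^\circ$ with at most $C+2$ rings a *short form* of $F$. Call the passage between two short forms of one state an *exchange*.

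**Claim 6.** *If exchanges are allowed, there is a path from $K$ to $*$ with weight at most $N_2$ on $\Gamma_Q$ and at most $C+2$ rings throughout.*

It suffices to join short forms of successive states. Surgeries in $Q$, deletions of spheres and isotopies transverse to $A\cup\partial E$ pass to standard forms and leave $\lambda$ unchanged. Consider, then, states $F_-$ and $F_+$ on either side of a failure of transversality, where $F_-^\circ\ne*$. They agree outside a small ball $O$.

Call a ring *idle* if it misses $O$. Each state has at most two other rings. Define $J^+$ like $J$, using only idle rings. If $O$ lies between two idle rings, add to $J^+$ a small disc about the corresponding point of $\alpha$. Let $B^+$ be the closure of $B\setminus J^+$. After an isotopy preserving $A$, the idle rings are fibres over $B^+$. The other rings, the arcs of intersection with $A$, and $O\cap E$ lie over $J^+$.

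Standardise first in the solid tori into which $A$ cuts $\pi^{-1}(B^+)$, in the same way for both states. After enlarging $J^+$ by a collar, this gives states $F'_\pm$ that differ only in $O$. They are vertical over the same arc system in $B^+$, which has boundedly many endpoints. Choose $h$, supported in $B^+$, so that the image of this system meets $\alpha$ at most $C$ times. The original move in $O$ joins $hF'_-$ to $hF'_+$ with at most $C+2$ rings.

Now complete the standardisation of each $F'_\pm$ in its marked components, working in the solid tori over $J^+$. Each of these has a longitude on its boundary disjoint from the surface, so the pieces become discs and annuli. They fit together into discs and annuli in $V$. By Claim 5, the result is $F_\pm^\circ$, which can be put in vertical form by an isotopy over $J^+$ preserving $A$.

All these last operations commute with $h$ and preserve the number of rings. So they join $hF'_\pm$ to a short form of $F_\pm$, or to $*$. This proves the claim.

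### Step 5. Remove the twisting along the fibres

Put $e_j=\sigma(\alpha_j)$ and $\Gamma=\Gamma_Q\cup\bigcup e_j$. The triangulation of $Q$, together with $A$ and $\sigma(B)$, gives a cell structure on $M$ with 1-skeleton $\Gamma$.

A Dehn twist of $A_j$ extends to a homeomorphism of $E$ that rotates the fibres and fixes $\partial E$ and the other annuli. Indeed, the two copies of $A_j$ on $\partial V$ receive opposite twists, which cancel. Hence, given spanning arcs $e'_j\subset A_j$ with the same endpoints as the $e_j$, there is a homeomorphism $g$ supported in $E$, preserving $A$, with $g(e'_j)=e_j$. Two choices differ by an isotopy fixing $\Gamma$.

For each state $F$ in the path of Claim 6, the arcs $e'_j$ can be chosen to meet $F$ at most $C'$ times, for a computable $C'$. Call $gF$ an *untwisting* of $F$. It has bounded weight on $\Gamma$. One choice of arcs serves for each sufficiently short part of the path. Take $C'$ large enough that $K$ is an untwisting of itself.

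It remains to account for changes of arcs and for exchanges, using a finite list $\mathcal L$. If a surgery below is essential, the path ends there at $*$.

*Changes of arcs.* Let $e'_j$ and $e''_j$ be two choices. Push them off the trivial circles of $F\cap A_j$ and surger along those circles. The arcs differ, up to isotopy, by a power of the Dehn twist. If $F\cap A_j$ has a spanning arc, this power is bounded in terms of $C'$. If not, the twist can be supported away from $F$. In either case, one arc passes to the other by isotopies and single twists, with boundedly many intersections throughout.

For a single twist, let $e_j^+$ be the arc that runs alongside $e_j$ and once around $\partial A_j$. Fix an extension $g_j$ of the twist taking $e_j^+$ to $e_j$. A surface $G$ of bounded weight on $\Gamma$ may be taken to have bounded weight on $e_j^+$ too. Surger it to its model $\Sigma$ in the cell structure subdivided by $e_j^+$. The images of these moves join $g_jG$ to $g_j\Sigma$, again with bounded weight on $\Gamma$. Put the finitely many possible pairs of states $(\Sigma,g_j\Sigma)$ in $\mathcal L$.

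*Exchanges.* The two short forms agree away from $\pi^{-1}(B')$ and are vertical there. Untwist both by the same rotation of fibres, which preserves verticality. Surger their common part to discs in the cells of $Q$ and of the unmarked components, and delete spheres missing $\Gamma$. The resulting pair is determined, up to isotopies of bounded weight, by a bounded pattern and two arc systems meeting $\alpha$ at most $C+2$ times. There are finitely many such data. Put in $\mathcal L$ those pairs of states whose arc systems lie in the same orbit.

The list $\mathcal L$ and a number $N$ have now been computed from the input. If $K$ is compressible, there is a path from $K$ to $*$ of weight at most $N$ on $\Gamma$, with jumps in $\mathcal L$. The procedure of Lemma 2.6 therefore decides whether $K$ is compressible. ∎

## 4 Classification of incompressible one-sided splittings

The same bounds apply to a single surface, and to an isotopy between two given surfaces.

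**Theorem 4.1.** *Let $M$ be a closed, orientable, irreducible 3-manifold, and let $k\ge3$.*

(a) *Up to homeomorphism of $M$, there are finitely many geometrically incompressible one-sided surfaces of genus $k$. An algorithm produces a finite list of such surfaces representing every class.*

(b) *If $M$ is hyperbolic or non-Haken, an algorithm produces a finite list containing exactly one surface from each isotopy class.*

*Both statements also hold for geometrically incompressible one-sided Heegaard splittings.*

*Proof.* Lens spaces and $T^3$ were dealt with above. Otherwise, let $K$ be incompressible of genus $k$. Case (i) of Claim 1 and the Crofton inequality give an isotopic surface whose weight on $\Gamma_Y$ is bounded in terms of $M$ and $k$. Among reduced surfaces isotopic to $K$ that satisfy this bound, minimise $c$. There is then no large bigon, so Claim 3 bounds $c$.

Position this surface in $Q$ as in Step 3, take a short form, and untwist it. This gives a homeomorphic image of $K$ whose weight on $\Gamma$ is bounded in terms of $M$ and $k$. It is isotopic to the main component of the model of its pattern. List all such components and retain those that are incompressible, using Theorem 3.1. This proves (a).

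In (b), either $M$ is hyperbolic and $E$ is empty, or $M$ fibres over $S^2(p,q,r)$ and $B$ is a pair of pants. In the latter case, the homeomorphisms of Steps 4 and 5 are isotopic to products of twists along the boundary tori of $E$. These tori bound solid tori, so the twists are isotopic to the identity in $M$. Hence the list from (a) represents every isotopy class, and all jumps are isotopies.

It remains to remove repetitions. Suppose two listed surfaces $K$ and $K'$ are isotopic. Run Steps 1–5 with $K'$ as the end of the path, enlarging the constants to accommodate it. In Step 1, take $K_1=K'$ and finish with the graph in its original position. The set of positions is contractible, so the ambient isotopy used there can end at the identity. No essential surgery occurs. Thus the patterns of $K$ and $K'$ lie in the same component of a computable graph as in Lemma 2.6. Conversely, surfaces joined in that graph are isotopic. This proves (b).

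Finally, normal surface theory decides whether the exterior of a listed surface is a handlebody [9, 10]. ∎
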